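\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{times}

\newcommand{\ecta}{\ensuremath{\sf ECA}\xspace}
\newcommand{\hc}[1]{\overleftarrow{x_{#1}}}
\newcommand{\pc}[1]{\overrightarrow{x_{#1}}}
\newcommand{\untime}[1]{{\sf Untime}(#1)}
\newcommand{\paths}[1]{{\sf Paths}(#1)}
\newcommand{\sumaut}[1]{{\sf SumAut}(#1)}
\newcommand{\ty}{{\sf type}}
\newcommand{\rec}{{\sf rec}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Event Clock Automata: the Cost of Untiming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Geeraerts, Raskin and Sznajder have shown that the untimed language
  of an \emph{event clock automaton} (\ecta) with $m$ locations, $n$
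  letters and maximal constant $c$ is recognized by a finite automaton
  with at most $m\,(2n)!\,(4c+8)^{2n}$ states. We replace their regions
  by \emph{summaries}, and lower this bound to
  \[
    O\!\left(m\,(n+c)\,(2n-2)!\,
      \Big(\frac{c^2-c+1/2}{(\ln 2)^2}\Big)^{n-1}\right).
  \]
  Like the region automaton, our automaton even recognizes the
  \emph{feasible paths} of the \ecta. For this task, we prove that the
  new bound is \emph{optimal up to an absolute constant}, for all
  $m,n,c\geq 1$. For the untimed language alone, it is optimal up to a
  constant when $c=O(n)$ and $m$ is large, up to $O(n^5)$ when $m$
  exceeds a constant times $n\log(2c)$, and up to a factor
  quasi-polynomial in $cn$ for all $m$.
\end{abstract}

\section{Introduction}
Much of the algorithmic theory of \emph{timed automata} rests on a
theorem of Alur and Dill \cite{AD94}: erasing the dates from the words
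accepted by a timed automaton leaves a regular language, which is
recognized by the \emph{region automaton}. \emph{Event clock automata}
(\ecta), due to Alur, Fix and Henzinger \cite{AFH99}, attach two clocks
to each letter $a$. The \emph{history clock} $\hc{a}$ measures the
distance to the previous $a$, and the \emph{prophecy clock} $\pc{a}$
the distance to the next one. In return for this discipline, \ecta can
be determinized and complemented.

Prophecy clocks make untiming more delicate. Geeraerts, Raskin and
Sznajder \cite{GRS11,GRS14} discovered that \ecta have no finite time
abstract bisimulation. They proved that an \emph{existential} region
automaton recognizes the untimed language nonetheless. For $m$
locations, $n$ letters and constants at most $c$, their bound on its
size is
\begin{equation}\label{eq:old}
  m\,(2n)!\,(4c+8)^{2n},
\end{equation}
which improves on the detour through timed automata taken in
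\cite{AFH99}. Later work by Akshay et al.\ has provided simulation-based
zone algorithms for \ecta \cite{AGGS24}, and for a more general model
\cite{AGGJS23,AGGS24b}. It aims at termination and practical efficiency
rather than at the worst-case size of the abstraction. To our knowledge,
(\ref{eq:old}) has not been improved, except by counting regions more
carefully as in \cite{EEB98}, and no matching lower bound is known.

In this paper, we ask how many states are really needed. Let $U(m,n,c)$
be the worst-case number of states of a smallest nondeterministic
automaton for the \emph{untimed language}. Let $P(m,n,c)\geq U(m,n,c)$
be the same quantity for the \emph{feasible paths}, that is, the
sequences of edges that form an accepting run on some timed word. We
let
\[
  \beta_c=c^2-c+\tfrac12,\qquad G(k)=\frac{k!}{(\ln 2)^k},\qquad
  B(n,c)=(n+c)\,\beta_c^{\,n-1}\,G(2n-2).
\]
Our results are the following.
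\begin{enumerate}
\item We introduce the \emph{summary automaton}, which recognizes the
  feasible paths with $O(mB(n,c))$ states
  (Theorems~\ref{th:correct} and~\ref{th:size}). For $c=1$, the factor
  $144^n$ of (\ref{eq:old}) drops below $1.05^n$. This is more than a
  better count: for each fixed $c$, the region automaton can have
  \emph{exponentially more useful states} than the summary automaton.
\item We prove that $P(m,n,c)=\Theta(mB(n,c))$ \emph{for all}
  $m,n,c\geq 1$ (Theorem~\ref{th:paths}). So no exact abstraction that
  follows the edges of the \ecta, whether built from regions, zones or
  anything else, does better by more than a constant factor.
\item An automaton for the untimed language does not see the guards,
  and could be smaller. We show that little can be gained this way
  (Section~\ref{sec:untimed}). The ratio $mB(n,c)/U(m,n,c)$ is
  $O(1+c/n)$ for large $m$. It is $O(n^5)$ as soon as $m$ exceeds a
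  constant times $n\log(2c)$, and it is $2^{O(\log^3(2cn))}$ for all
  $m$. For fixed $n$, it is bounded, so that
  $U(m,n,c)=\Theta(mc^{2n-1})$.
\end{enumerate}
The next sections follow this list. We conclude with the cases in which
our bounds on $U$ do not meet.

Several ingredients are borrowed. Existential transitions come from
\cite{GRS11}, and our late guessing of dates refines the \emph{weak
  time successors} of that paper, which leave a prophecy clock
undetermined while it exceeds $c$. Regions are viewed as orbits as in
\cite{BL12}. Our counting lemma is a form of the classical series for
ordered Bell numbers; see \cite{EEB98} for an exact count of regions.
Feasible paths correspond to the consistent symbolic words used to
learn event-recording automata \cite{GJL10,MMR24}. The lower bounds
rely on fooling sets \cite{Bir92}.

\section{Preliminaries}
Throughout, $m,n,c\geq 1$ are integers, and $\Sigma$ is an alphabet of
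$n$ letters. The constants hidden in $O$, $\Omega$ and $\Theta$ are
absolute unless we say otherwise. Note that
$c^2/2\leq\beta_c\leq c^2$.

\paragraph{Timed words and event clocks}
A \emph{timed word} is a sequence $\theta=(w_1,t_1)\cdots(w_N,t_N)$ of
letters with non-decreasing real \emph{dates}. Only differences of
dates matter, so we allow negative dates. At position $i$, the clock
$\hc{a}$ has value $t_i-t_j$, where $j$ is the last position before $i$
with $w_j=a$. The clock $\pc{a}$ has value $t_j-t_i$, where $j$ is the
first position after $i$ with $w_j=a$. If there is no such $j$, the
clock is \emph{undefined}, and we give it the value $\infty$.

A \emph{guard} is a Boolean combination of atoms $x<k$, $x=k$ and
$x>k$, with $x$ a clock and $k\in\{0,\ldots,c\}$. Atoms are false on
undefined clocks. For $v\in[0,\infty]$, let $\ty(v)$ be the set that
contains $v$ among the $2c+3$ sets
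\[
  \{0\},\ (0,1),\ \{1\},\ \ldots,\ \{c\},\ (c,\infty),\ \{\infty\}.
\]
The truth of a guard depends only on the types of the clocks. A guard
is \emph{complete} if it just prescribes the type of every clock. Each
position of a timed word satisfies exactly one complete guard.

\paragraph{Event clock automata}
An \ecta is a tuple $A=\langle Q,q_0,\Sigma,\delta,\alpha\rangle$, with
a finite set $Q$ of locations, an initial location $q_0$, a set
$\alpha$ of accepting locations, and a finite set $\delta$ of edges
$(q,a,\psi,q')$, where $a\in\Sigma$ and $\psi$ is a guard. A \emph{run}
on $\theta$ is a path of $N$ edges from $q_0$ whose $i$th edge has
letter $w_i$ and a guard true at position $i$. It is \emph{accepting}
if it ends in $\alpha$. This is the semantics of \cite{AFH99}, and it
defines the same timed language $L(A)$ as the transition system of
\cite{GRS11}.

We let $\paths{A}\subseteq\delta^*$ be the set of all accepting runs.
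Replacing each edge by its letter yields $\untime{L(A)}$. For a regular
language, consider the least number of states of a nondeterministic
finite automaton (NFA) recognizing it. Then $P(m,n,c)$ and $U(m,n,c)$
are the maxima of this number for $\paths{A}$ and for $\untime{L(A)}$
respectively, over all \ecta with at most $m$ locations. We have
$m\leq U\leq P$, the first inequality being witnessed by a single word
of length $m-1$.

\paragraph{Fooling sets}
A family of pairs of words $(\lambda_i,\mu_i)$ is a \emph{fooling set}
for a language $L$ if $\lambda_i\mu_j\in L$ holds exactly when $i=j$.
Every NFA for $L$ has at least as many states as there are pairs
\cite{Bir92}. Indeed, accepting runs on the words $\lambda_i\mu_i$ must
be in distinct states after $\lambda_i$.

\paragraph{Orbits}
An \emph{automorphism} is an increasing bijection $\pi$ of $\mathbb{R}$
such that $\pi(t+1)=\pi(t)+1$ for all $t$. Automorphisms preserve all
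comparisons between a difference of dates and an integer. They act on
timed words, and on tuples made of dates and of discrete symbols, the
latter being left unchanged. Under the automorphisms that fix $0$, the
orbit of a tuple is described by its symbols, the integer parts of its
dates, and the order (with ties) of $0$ and their fractional parts.

\begin{lemma}\label{lem:count}
  Let $X$ be a set of tuples that is invariant under the automorphisms
  fixing $0$, and let $X_K$ be the set of its tuples whose dates are
  all in $\frac1K\Z$. Then $X$ has $\sum_{K\geq1}2^{-K}|X_K|$ orbits.
  Moreover, $\sum_{K\geq 1}2^{-K}K^k=\Theta(G(k))$ for $k\geq 0$.
\end{lemma}
\begin{proof}
  An orbit with $r$ distinct non-zero fractional parts has
  $\binom{K-1}{r}$ tuples in $X_K$, and
  $\sum_{K\geq 1}2^{-K}\binom{K-1}{r}=1$. Next, $2^{-K}K^k$ is at most
  twice the integral of $2^{-t}t^k$ on $[K,K+1]$, and at least half its
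  integral on $[K-1,K]$. The integral on $[0,\infty)$ is $G(k)/\ln 2$.
\end{proof}

\section{Summaries and event clocks}\label{sec:summaries}
Consider two consecutive occurrences of a letter $a$, at dates $\ell$
and $\nu$. A region keeps track of each of them whenever it is within
distance $c$ of the present. However, if $j<\nu-\ell<j+1$, then
$\pc{a}$ meets no integer before the date $\nu-j$, and $\hc{a}$ meets
none after $\ell+j$. We exploit this to \emph{guess $\nu$ late} and to
\emph{forget $\ell$ early}.

\paragraph{Records}
In what follows, $t$ is real, while $\ell$ may be $-\infty$ and $\nu$
may be $+\infty$.
\begin{definition}
  Let $\ell\leq t\leq\nu$ and $j=\min(c,\lfloor\nu-\ell\rfloor)$. The
  \emph{record} $\rec(\ell,t,\nu)$ consists of $\ty(\nu-\ell)$,
  $\ty(t-\ell)$, $\ty(\nu-t)$, and two more entries. The first one
  \emph{stores} $\ell$ if $t-\ell\leq\max(j,1)$, and the second one
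  \emph{stores} $\nu$ if $\nu-t\leq j$. An entry that stores no date is
  blank.
\end{definition}
The integer $j$ is determined by $\ty(\nu-\ell)$. The next lemma says
that the record is all that the past and the future need to agree on.

\begin{lemma}\label{lem:record}
  Assume $\rec(\ell,t,\nu)=\rec(\ell',t,\nu')$. Then, for all real $t'$,
  \[
    \rec(\ell,t',\nu')=
    \begin{cases}
      \rec(\ell,t',\nu)&\text{if }\ell\leq t'\leq t,\\
      \rec(\ell',t',\nu')&\text{if }t\leq t'\leq\nu'.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  The two records have the same $j$. Moreover, $\ell$ and $\ell'$ are
  both finite or both infinite, and so are $\nu$ and $\nu'$. We first
  check that $\nu'-\ell$ has the common type of $\nu-\ell$ and
  $\nu'-\ell'$. This is clear if a date is stored, since then
  $\ell=\ell'$ or $\nu=\nu'$. Otherwise, $t-\ell>1$ and $\nu-t>j$, so
  $\nu-\ell>j+1$, which forces $j=c$. The three differences then exceed
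  $c$, and they are all finite or all infinite.

  Let $\ell\leq t'\leq t$. Only the entries on $\nu$ remain to be
  compared, and we can assume $\nu\neq\nu'$. Then neither is stored at
  date $t$, so $\nu-t'$ and $\nu'-t'$ exceed $j$, and neither is stored
  at date $t'$. These two differences are at most $\nu-\ell$ and
  $\nu'-\ell$ respectively. If $j<c$, they both lie in $(j,j+1)$. If
  $j=c$, they both lie in $(c,\infty)$ or are both infinite. Hence they
  have the same type.

  Let $t\leq t'\leq\nu'$, and assume $\ell\neq\ell'$. Then $t'-\ell$
  and $t'-\ell'$ exceed $\max(j,1)$, and are at most $\nu'-\ell$ and
  $\nu'-\ell'$ respectively. We conclude in the same way.
\end{proof}

\paragraph{Summaries}
For $1\leq k\leq N$, the \emph{cut} $k$ of a timed word lies just after
position $k$. At this cut, let $\ell_a$ be the date of the last $a$ at
a position $\leq k$, or $-\infty$ if there is none. Let $\nu_a$ be the
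date of the first $a$ at a position $>k$, or $+\infty$. We let
$w_{N+1}=\$$ be an end marker.

\begin{definition}
  The \emph{summary} of the cut $k$ consists of $w_k$, $w_{k+1}$, the
  date $t_k$, and the records $\rec(\ell_a,t_k,\nu_a)$ for
  $a\in\Sigma$, with one modification: if the record of $w_{k+1}$
  stores $\nu$, its entry for $\ell$ is made blank.
\end{definition}
The types of all the clocks at position $k$ can be read from the
summaries of the cuts $k-1$ and $k$. Indeed, the type of $\hc{w_k}$ is
the entry $\ty(\nu-\ell)$ of $w_k$ at the cut $k-1$ (or $\{\infty\}$ if
$k=1$), and all the other types appear at the cut $k$.

\begin{lemma}\label{lem:splice}
  Assume that the cut $k$ of $\theta$ and the cut $k'$ of $\theta'$
  have the same summary. Let $\theta''$ consist of the first $k$
  positions of $\theta$, followed by the positions of $\theta'$ after
  $k'$. Then $\theta''$ is a timed word. Each of its cuts has the same
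  summary, and each of its positions the same clock types, as in the
  word it comes from.
\end{lemma}
\begin{proof}
  The summary contains the current date and the next letter. So the
  dates of $\theta''$ are non-decreasing, and the letters around each
  cut are unchanged. Fix a letter $a$, and let $(\ell,\nu)$ and
  $(\ell',\nu')$ be its pairs of dates at the two given cuts. The only
  records of $a$ that could change are those of the cuts at which
  $\theta''$ has the pair $(\ell,\nu')$. If the record of $a$ is not
  modified in the common summary, Lemma~\ref{lem:record} shows that
  they do not change. If it is modified, then $\nu=\nu'$, so the cuts
  up to $k$ keep their records. In that case, $a$ is the letter at
  position $k+1$, so no later cut is concerned. The claim on types
  follows from the claim on summaries.
\end{proof}

\paragraph{The summary automaton}
The states of $\sumaut{A}$ are an initial state $\iota$ and the pairs
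$(q,S)$, where $q\in Q$ and $S$ is an orbit of summaries under all
automorphisms. Let $e=(q,a,\psi,q')$ be an edge of $A$.
\begin{itemize}
\item There is an $e$-transition from $(q,S)$ to $(q',S')$ if
  \emph{some} timed word has a position $k\geq2$ with letter $a$ that
  satisfies $\psi$, and whose cuts $k-1$ and $k$ have summaries in $S$
  and $S'$.
\item If $q=q_0$, there is an $e$-transition from $\iota$ to $(q',S')$
  under the same condition with $k=1$ and no requirement on the cut
  $k-1$.
\end{itemize}
A state $(q,S)$ is accepting if $q\in\alpha$ and the next letter in $S$
is $\$$, and $\iota$ is accepting if $q_0\in\alpha$. The construction
is effective: a witness for a transition needs only position $k$, and
the nearest occurrence of each letter on either side of it.

\begin{theorem}\label{th:correct}
  For every \ecta $A$, $\sumaut{A}$ recognizes $\paths{A}$.
\end{theorem}
\begin{proof}
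  An accepting run of $A$ on $\theta$ yields an accepting run of
  $\sumaut{A}$ through the orbits of the summaries of $\theta$.

  Conversely, consider a run of $\sumaut{A}$ on $e_1\cdots e_k$ from
  $\iota$ to $(q,S)$. We show by induction on $k\geq 1$ that there is a
  timed word $\theta$ whose first $k$ positions have the letters and
  satisfy the guards of $e_1,\ldots,e_k$, and whose cut $k$ has its
  summary in $S$. For $k=1$, this is the definition. Let the next
  transition be witnessed by a word $\theta'$ and its cuts $k'$ and
  $k'+1$. After applying an automorphism to $\theta'$, the cut $k'$ of
  $\theta'$ has exactly the summary of the cut $k$ of $\theta$. Then
  Lemma~\ref{lem:splice} provides the word required for $k+1$.

  If $(q,S)$ is accepting, $\theta$ ends at position $k$, and
  $e_1\cdots e_k$ is an accepting run on $\theta$.
\end{proof}

\paragraph{Size of the summary automaton}
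The dominant term comes from the records that store two dates. For an
integer $d\geq1$, we let
\[
  F_d=\bigl\{(h,p)\in((0,d)\setminus\Z)^2 \;\big|\;
  \max(\lceil h\rceil,\lceil p\rceil)\leq\lfloor h+p\rfloor\bigr\}.
\]
For non-integer $h,p>0$, the record $\rec(-h,0,p)$ stores both dates
iff $(h,p)\in F_c$. The set $F_d$ contains the $(d-1)^2$ open unit
squares of $(0,d)^2$ that do not touch an axis. In each of the $2d-1$
others, it contains the half where the fractional parts add up to at
least $1$. Thus, \emph{the area of $F_d$ is $\beta_d$}. A square
contains $(K-1)^2$ points of $(\frac1K\Z)^2$ and a half square contains
$K(K-1)/2$, so
\begin{equation}\label{eq:grid}
  \beta_d(K-1)^2\leq\bigl|F_d\cap(\tfrac1K\Z)^2\bigr|\leq\beta_dK^2 .
\end{equation}

\begin{theorem}\label{th:size}
  If $A$ has $m$ locations, then $\sumaut{A}$ has $O(mB(n,c))$ states.
\end{theorem}
\begin{proof}
  We apply Lemma~\ref{lem:count} to the set $X$ of summaries with
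  $t_k=0$. Fix $K$. For a cut whose summary is in $X_K$, let
  $u=\min(c,\lfloor t_{k+1}\rfloor)$, or $u=c$ if $k=N$. Then
  $\nu_a\geq u$ for all $a$. We count the summaries for each $u$.

  We first bound the number of records $\rec(\ell,0,\nu)$ with
  $\nu\geq u$ and stored dates in $\frac1K\Z$. Once $\ty(\nu-\ell)$ is
  known, the distance from $0$ to a date that is not stored has at most
  two possible types. So $O(c^2K)$ records store at most one date.
  Also, $O(c^2K)$ records store two dates one of which is an integer.
  The remaining ones correspond to points of $F_c$ with $p>u$. Each of
  the $c$ rows of $F_c$ has area at least $c/2$, so this part of $F_c$
  has area at most $\beta_c-uc/2\leq\beta_c(1-\frac{u}{2c})$. As
  $\beta_c(1-\frac{u}{2c})\geq c^2/4$, there is an absolute integer
  constant $\kappa$ such that the number of records is at most
  \[
    \rho_u=\beta_c\Bigl(1-\frac{u}{2c}\Bigr)(K+\kappa)^2 .
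  \]

  The record of $w_k$ has $\ell=0$, and is determined by $\ty(\nu)$. If
  $w_{k+1}\in\{w_k,\$\}$, this type has $O(1)$ values for a given $u$.
  This case thus accounts for $O(n)\sum_u\rho_u^{n-1}$ summaries.

  Otherwise, $n\geq2$, there are fewer than $n^2$ choices for
  $(w_k,w_{k+1})$, and $O(c)$ choices for the record of $w_k$. We claim
  that the modified record of $w_{k+1}$ has $O(cK)$ values for a given
  $u$. If it stores $\nu$, then $\nu\in[u,u+1)$ has $K$ values. For
  each of them, $\ty(\nu-\ell)$ and $\ty(-\ell)$ are monotone functions
  of $\ell$ with $O(c)$ steps, so this pair has $O(c)$ values. If it
  does not store $\nu$, then either $j=c$, or $j<\nu\leq\nu-\ell<j+1$
  and $j=u$. So $\ty(\nu-\ell)$ has $O(1)$ values, the entry for $\ell$
  has $O(cK)$ values, and the other types then have $O(1)$ values. This
  case thus accounts for $O(n^2c^2K)\sum_u\rho_u^{n-2}$ summaries.

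  Since $\sum_{u=0}^c(1-\frac{u}{2c})^i\leq1+\frac{2c}{i+1}$ for all
  $i\geq0$, we obtain
  \[
    |X_K|=O\Bigl((n+c)\,\beta_c^{\,n-1}
    \bigl((K+\kappa)^{2n-2}+n(K+\kappa)^{2n-3}\bigr)\Bigr),
  \]
  where the last term is absent if $n=1$. Finally,
  $\sum_K2^{-K}(K+\kappa)^i\leq2^\kappa\sum_K2^{-K}K^i=O(G(i))$, and
  $nG(2n-3)=O(G(2n-2))$. So $X$ has $O(B(n,c))$ orbits.
\end{proof}

For comparison, take an \ecta that can read any timed word and end in
any of its $m$ locations. Just after a letter, the $2n-2$ clocks of the
other letters can take arbitrary values in $(0,c)$. By
Lemma~\ref{lem:count}, its existential region automaton has
$\Omega(mc^{2n-2}G(2n-2))$ states that occur in accepting runs. This
exceeds $mB(n,c)$ by a factor $\Omega((c^2/\beta_c)^{n-1}/(n+c))$.

\section{Probes and feasible paths}\label{sec:paths}
We now show that the dates stored in a summary cannot be dispensed
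with. The reason is that, for a point of $F_c$, both dates can be
\emph{measured from either side of the cut}.

\paragraph{Configurations}
Split $\Sigma$ into a set $\Delta$ of \emph{data letters} and a
non-empty set of \emph{control letters}. The clocks of data letters are
\emph{data clocks}. A \emph{configuration} is a tuple
$z=(h_a,p_a)_{a\in\Delta}$. Two configurations are \emph{equivalent} if
their tuples $(-h_a,p_a)_{a\in\Delta}$ are in the same orbit under the
automorphisms fixing $0$. The set $F_d^\Delta$ is a union of classes,
and we denote their number by $\Phi(|\Delta|,d)$. By
Lemma~\ref{lem:count} and (\ref{eq:grid}),
\begin{equation}\label{eq:phi}
  \Phi(r,d)=\Omega\bigl(\beta_d^{\,r}\,G(2r)\bigr).
\end{equation}
Since $\beta_c-\beta_{c-u}\leq2cu\leq4u\beta_c/c$ and
$(1-1/n)^{n-1}\geq1/3$, we also have
\begin{equation}\label{eq:beta}
  \beta_{c-u}^{\,r}\geq\beta_c^{\,r}/3
  \qquad\text{for }0\leq u\leq\frac{c}{4n}\text{ and }0\leq r\leq n-1 .
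\end{equation}

\paragraph{Reference words}
Let $u\geq0$ and $d\geq1$ be integers with $u+d\leq c$, and let
$z\in F_d^\Delta$. Call a date \emph{critical} if it is congruent
modulo $1$ to some $-h_a$ or $p_a$. A \emph{reference word} for $(u,z)$
contains, in chronological order:
\begin{itemize}
\item each data letter $a$ at the dates $-h_a$ and $u+p_a$;
\item a \emph{left probe} at each critical date of $(-1,0)$, placed
  after the data letters of that date;
\item a \emph{left anchor} at date $0$, and then a \emph{right anchor}
  at date $u$;
\item a \emph{right probe} at each critical date of $(u,u+1)$, placed
  before the data letters of that date.
\end{itemize}
Probes and anchors are non-empty blocks of simultaneous control
letters. Data clocks are constant along such a block. We allow further
control letters between the anchors, and arbitrary letters before the
date $-c$ and after the date $u+c$.

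\begin{lemma}\label{lem:probe}
  Let $\theta$ and $\tilde\theta$ be reference words for $(u,z)$ and
  $(u,\tilde z)$. Let $\theta'$ be a timed word whose letters are those
  of $\theta$ up to its left anchor, then some control letters, then
  those of $\tilde\theta$ from its right anchor on. Assume that, in
  $\theta'$, each probe and anchor has a single date, that the anchors
  have dates $0$ and $u$, and that on each side:
  \begin{enumerate}
  \item[$(a)$] the probes and the anchor have pairwise distinct dates;
  \item[$(b)$] a data clock with a value in $\{0,\ldots,c\}$ at a probe
    of the reference word has the same value at that probe in
    $\theta'$;
  \item[$(c)$] either all probes are at distance less than $1$ from the
    anchor, or the data clocks have the same types at the anchor as in
    the reference word.
  \end{enumerate}
  Then $z$ and $\tilde z$ are equivalent.
\end{lemma}
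\begin{proof}
  In $\theta'$, let $-h'_a$ be the date of the last $a$ before the
  anchors, and $u+p'_a$ the date of the first $a$ after them. We show
  that $z'=(h'_a,p'_a)_{a\in\Delta}$ is equivalent to $z$. Reversing
  time then shows that it is equivalent to $\tilde z$.

  Let $a\in\Delta$. In $\theta$, the left probe at date
  $\lfloor h_a\rfloor-h_a$ comes after the $a$ of date $-h_a$, and
  there $\hc{a}=\lfloor h_a\rfloor$. The left probe at date
  $p_a-\lceil p_a\rceil$ also comes after this $a$, because
  $\lceil p_a\rceil\leq h_a+p_a$ by definition of $F_d$. There,
  $\pc{a}=u+\lceil p_a\rceil\leq c$. So each of the dates $-h_a$ and
  $p_a$ is the date of a certain probe plus a certain integer. By
  $(b)$, the same holds for $-h'_a$ and $p'_a$ in $\theta'$, with the
  same probes and the same integers.

  Next, the first left probe of $\theta'$ has a date larger than $-1$.
  This is immediate under the first alternative of $(c)$. Under the
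  second one, take a clock that has been assigned to this probe above.
  Its type at the anchor of $\theta$ is an open unit interval, one end
  of which is its value at the probe. As the same holds in $\theta'$,
  less than one time unit separates the probe from the anchor.

  Hence, by $(a)$, the left probes have strictly increasing dates in
  $(-1,0)$ in both words. Some automorphism fixing $0$ maps the first
  sequence of dates to the second, and it maps $z$ to $z'$.
\end{proof}

\begin{theorem}\label{th:paths}
  For all $m,n,c\geq1$: $P(m,n,c)=\Theta(mB(n,c))$.
\end{theorem}
\begin{proof}
  The upper bound is given by Theorems~\ref{th:correct}
  and~\ref{th:size}. Let $A$ have the locations $1,\ldots,m$, all
  accepting, with $1$ initial. It has an edge $(q,a,\psi,q')$ for all
  $q$, $a$, $q'$ and all complete guards $\psi$.

  Choose a location $q$, a letter $\sigma$, an integer
  $0\leq u\leq c/(4n)$, and a representative $z$ of a class of
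  $F_{c-u}^\Delta$, where $\Delta=\Sigma\setminus\{\sigma\}$. Take the
  reference word for $(u,z)$ in which each probe and anchor is a single
  $\sigma$, with no additional letters. Consider the run on this word
  that stays in $1$, moves to $q$ when it reads the left anchor, and
  then stays in $q$. Let $\lambda$ be its part up to the left anchor,
  and $\mu$ the rest.

  These pairs form a fooling set for $\paths{A}$. Assume indeed that
  $\lambda\tilde\mu$ is a run on $\theta'$, where $\tilde\mu$ comes
  from $(\tilde q,\tilde\sigma,\tilde u,\tilde z)$. Then $q=\tilde q$.
  The last guard of $\lambda$ implies $\pc{\sigma}=u$, and $\pc{a}>u$
  for all $a\neq\sigma$. So the next letter, $\tilde\sigma$, is
  $\sigma$, and it comes $u$ time units later. Its guard implies
  $\hc{\sigma}=\tilde u$, so $u=\tilde u$. The complete guards enforce
  $(b)$ and $(c)$ of Lemma~\ref{lem:probe}. They also enforce $(a)$, as
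  they imply $\pc{\sigma}>0$ at the left probes and $\hc{\sigma}>0$ at
  the right ones. Hence $z=\tilde z$.

  There are $\Omega(1+c/n)$ choices for $u$. By (\ref{eq:phi}) and
  (\ref{eq:beta}), the number of pairs is
  $\Omega\bigl(mn(1+c/n)\beta_c^{\,n-1}G(2n-2)\bigr)=\Omega(mB(n,c))$.
\end{proof}

\section{Probes and untimed languages}\label{sec:untimed}
In the last proof, the input tells the NFA which guards are used. To
bound $U$ from below, we must convey this information through the
letters alone. The fewer locations we have, the more control letters
this requires. Below, $z$ always ranges over representatives of
equivalence classes.

\paragraph{Many locations}
With enough locations, each reference word can be given its own path.

\begin{proposition}\label{prop:many}
  For all $n,c$, there is $m_0(n,c)$ such that, for $m\geq m_0(n,c)$:
  \[U(m,n,c)=\Omega\bigl(mB(n,c)/(1+c/n)\bigr).\]
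\end{proposition}
\begin{proof}
  For $n=1$, this follows from $U\geq m$. Let $n\geq2$ and $m'\geq1$.
  Consider all pairs $i=(\sigma,z)$ with $\sigma\in\Sigma$ and
  $z\in F_c^{\Sigma\setminus\{\sigma\}}$, and give them distinct
  \emph{names}, which are words over $\Sigma$ of a common length. Take
  the reference word for $(0,z)$ whose probes and anchors are single
  $\sigma$'s. Add $\sigma^{m'}$ between the anchors, and the name of $i$
  at the dates $-c-1$ and $c+1$. Its letters form a word
  $\lambda_i\sigma^{m'}\mu_i$.

  Our \ecta has a chain of locations $0,\ldots,m'$, in which each step
  can read any letter $a$ under the guard $\hc{a}=0$. For each $i$, a
  private path from the initial location to $0$ reads $\lambda_i$, and
  a private path from $m'$ to the accepting location reads $\mu_i$.
  These paths carry the complete guards of the reference word. Their
  total size depends only on $n$ and $c$, so we can take $m'\geq m/2$
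  when $m$ is large.

  The pairs $(\lambda_i\sigma^q,\sigma^{m'-q}\mu_i)$, for
  $0\leq q<m'$, form a fooling set. Assume that
  $\lambda_i\sigma^q\tilde\sigma^{m'-\tilde q}\mu_{\tilde\imath}$ is
  accepted, with $\tilde\imath=(\tilde\sigma,\tilde z)$. The names
  force the run to use the private paths of $i$ and $\tilde\imath$, and
  the length of the chain gives $q=\tilde q$. If
  $\tilde\sigma\neq\sigma$, then $\hc{\tilde\sigma}>0$ at the left
  anchor, and the first $\tilde\sigma$ in the chain violates its guard.
  So $\tilde\sigma=\sigma$. The guard $\hc{\sigma}=0$ then holds along
  the chain and at the right anchor, so the anchors are simultaneous.
  Lemma~\ref{lem:probe} applies as in Theorem~\ref{th:paths}, and gives
  $z=\tilde z$. There are $m'n\,\Phi(n-1,c)$ pairs, and we conclude by
  (\ref{eq:phi}).
\end{proof}

\paragraph{Few locations}
With two control letters, each probe can spell the types of the data
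clocks. A further difficulty arises when $c$ is much larger than $n$.
To obtain the right power of $c$, the delays around the cut must be
large and must carry information, while the location is already used to
its full capacity. We load this information one bit at a time, in
delays that grow geometrically.

\begin{proposition}\label{prop:few}
  There is a constant $C$ such that, for all $n\geq2$, $c\geq1$ and
  $m\geq Cn\log(2c)$: $U(m,n,c)=\Omega\bigl(mB(n,c)/n^5\bigr)$.
\end{proposition}
\begin{proof}
  There are two control letters $\sigma$ and $\tau$. We describe the
  \emph{left half} of an \ecta, which leads from an initial \emph{idle}
  location to \emph{middle} locations $M_1,\ldots,M_{m'}$. The
  \emph{right half} is its mirror image: edges are reversed, $\sigma$
  is exchanged with $\tau$, and history clocks with prophecy clocks.
  The halves share only the middle locations, and the mirror image of
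  the idle location is the only accepting one.

  \emph{Reports.} Encode the types of the data clocks on
  $R=O(n\log(2c))$ bits. Data letters loop on the idle location with no
  constraint. A \emph{report} is a cycle through this location. It
  first reads $\tau$ under the guard
  $\neg(\hc{\sigma}=0)\wedge\neg(\hc{\tau}=0)$. It then reads $R$
  control letters under the guard $\hc{\tau}=0$, the $i$th one being
  $\sigma$ if the $i$th bit of the current encoding is $0$, and $\tau$
  otherwise. Left probes and the left anchor will be reports, which
  enforces $(a)$, $(b)$ and $(c)$ in Lemma~\ref{lem:probe}.

  \emph{Index.} From the idle location, a chain reads $\sigma^q$, for
  $1\leq q\leq m'$, under the guard $\hc{\tau}=0$. All further
  locations remember $q$, and there are $O(1)$ of them for each $q$.
  The \ecta thus has $O(R+m')$ locations, and we can take
  $m'=\Omega(m)$ if $C$ is large enough.

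  \emph{The case $c<960n$.} After $\sigma^q$, an edge reads $\tau$
  under the guard $\hc{\tau}=0\wedge\pc{\sigma}=0$ and enters $M_q$.
  For $z\in F_c^\Delta$, take the reference word for $(0,z)$ with
  $\sigma^q\tau\sigma\tau^q$ between the anchors, and cut it at $M_q$.
  If the first part for $(q,z)$ followed by the second part for
  $(\tilde q,\tilde z)$ is accepted, the run is both in $M_q$ and in
  $M_{\tilde q}$ at the junction, and the anchors are simultaneous. So
  $q=\tilde q$, and $z=\tilde z$ by Lemma~\ref{lem:probe}. This fooling
  set has $m'\Phi(n-2,c)$ pairs. It is large enough, because
  \begin{equation}\label{eq:ratio}
    B(n,c)=O\bigl((n+c)\,c^2n^2\bigr)\cdot\beta_c^{\,n-2}G(2n-4).
  \end{equation}

  \emph{The case $c\geq960n$.} Let $D\geq1$ be the largest integer with
  $120\cdot2^D\leq c/(4n)$. Say that a cut has the \emph{window}
  $(X,Y,Z)$ if the last $\tau$, the last $\sigma$, the next $\tau$ and
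  the next $\sigma$ come in this order, separated by the delays $X$,
  $Y$ and $Z$. After $\sigma^q$, the \ecta reads $\tau$ under the guard
  $\hc{\tau}=0\wedge\pc{\sigma}=1\wedge\pc{\tau}=2$, and then $\sigma$
  under the guard $\pc{\sigma}=2$. This creates the window $(1,1,1)$.

  It then performs \emph{rounds}. A round reads
  $\tau\sigma^{1+b}\tau\sigma$, where the bit $b$ is guessed at the
  first $\sigma$ and kept in the location until the round ends. From
  the window $(X,Y,Z)$, the clocks are to take the following values.
  \[
    \begin{array}{l|cccc}
      \text{letter}&\hc{\sigma}&\hc{\tau}&\pc{\sigma}&\pc{\tau}\\\hline
      \tau&Y&X+Y&Z&X+Y+Z\\
      \sigma\ \ (b=0)&Y+Z&Z&X+2Y&X+Y\\
      \sigma\ \ (b=1,\text{ first})&Y+Z&Z&Y&X+Y\\
      \sigma\ \ (b=1,\text{ second})&Y&Y+Z&X+Y&X\\
      \tau&X+(1-b)Y&X+Y+Z&Y&Y+Z\\
      \sigma&X+(2-b)Y&Y&2X+Z+b&Z
    \end{array}
  \]
  The guard of each edge says that the four clocks are as in its row,
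  for some integers $1\leq X,Y,Z<2^{D+1}$. All these values are at most
  $6\cdot2^D\leq c$. In each row, the three clocks other than the
  prophecy clock of the letter being read are fixed by the earlier
  guards. Given $b$, they determine $X$, $Y$ and $Z$, and hence the
  fourth clock. So the timing of a round is forced. Counting from its
  first letter, its dates are
  \[
    0,\quad Z,\quad Y+Z\ (\text{only if }b=1),\quad X+Y+Z,\quad X+2Y+Z,
  \]
  the next $\tau$ comes at $X+2Y+2Z$, and the new window is
  $(Y,Z,2X+b)$.

  The last edge of a round enters $M_q$ if $Y\geq2^D$, and starts a new
  round otherwise. So $M_q$ is entered after exactly $3D$ rounds, and
  the $3D$ bits are in bijection with the final windows
  $W\in\{2^D,\ldots,2^{D+1}-1\}^3$. The first $\tau$ after the last
  round comes at most $2+\sum_{i<D}3\cdot5\cdot2^{i+2}<60\cdot2^D$ time
  units after the anchor.

  The mirror image of a window $(X,Y,Z)$ is the window $(Z,Y,X)$. Thus,
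  for each $W$, the left rounds that produce $W$ can be followed by the
  right rounds that start from $W$. The distance between the anchors is
  then an integer $u_W\leq120\cdot2^D\leq c/(4n)$. Let
  $d=c-\lfloor c/(4n)\rfloor$. For each $q$, $W$ and $z\in F_d^\Delta$,
  we obtain in this way an accepted reference word for $(u_W,z)$, which
  we cut at $M_q$.

  Assume that the first part for $(q,W,z)$ followed by the second part
  for $(\tilde q,\tilde W,\tilde z)$ is accepted. The left half can
  parse the first part in only one way, and the timing from the anchor
  on is forced. So the run is in $M_q$ at the junction, and the window
  there is $W$. Reading backwards from the end, the run is in
  $M_{\tilde q}$, and the window is $\tilde W$. Hence $q=\tilde q$,
  $W=\tilde W$, and the anchors are at distance $u_W$.
  Lemma~\ref{lem:probe} gives $z=\tilde z$.

  This fooling set has $m'2^{3D}\Phi(n-2,d)$ pairs, with
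  $2^D=\Omega(c/n)$. By (\ref{eq:phi}), (\ref{eq:beta}) and
  (\ref{eq:ratio}), this number is $\Omega(mB(n,c)/n^5)$.
\end{proof}

\paragraph{Any number of locations}
With a single location, a probe cannot spell a sequence of bits. It can
still exhibit a \emph{set} of control letters, which suffices if few
clocks are integers at the same time.

\begin{proposition}\label{prop:any}
  For all $m,n,c\geq1$: $U(m,n,c)\geq mB(n,c)\,2^{-O(\log^3(2cn))}$.
\end{proposition}
\begin{proof}
  Let $\eta=O(\log(2n))$ be a positive integer with
  $(3n+2)4^\eta/\eta!\leq1/2$, and let
  $k=\lceil2\eta\log_2(2n(c+1)+1)\rceil=O(\log^2(2cn))$. If
  $n\leq k+2$, then $B(n,c)\leq(2cn)^{O(k)}$, and $U\geq m$ suffices.
  Otherwise, we use $r=n-k-2$ data letters. The control letters are
  $\#$, $\diamond$, and $k$ \emph{code letters}.

  Call $z\in F_c^\Delta$ \emph{sparse} if, for each residue modulo $1$,
  fewer than $\eta$ letters $a$ have $-h_a$ or $p_a$ in that residue.
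  Let $K=\lceil2r/\ln2\rceil+1\leq3n+2$, and draw the pairs $(h_a,p_a)$
  independently and uniformly from $F_c\cap(\frac1K\Z)^2$. By
  (\ref{eq:grid}), a given letter meets a given residue with
  probability at most $2c^2K/(\beta_c(K-1)^2)\leq4/r$. So $z$ fails to
  be sparse with probability at most
  $K\binom{r}{\eta}(4/r)^\eta\leq1/2$. A class contains at most
  $2^{K-1}$ of these configurations. By Stirling's formula, the number
  of sparse classes is thus at least
  \[
    2^{-K}\beta_c^{\,r}(K-1)^{2r}
    =\Omega\bigl(\beta_c^{\,r}G(2r)/\sqrt r\bigr)
    \geq B(n,c)/(2cn)^{O(k)} .
  \]

  The \emph{observation} at a position is the set of pairs $(x,i)$ such
  that the data clock $x$ has the value $i\in\{0,\ldots,c\}$. By the
  choice of $k$, we can assign distinct sets of code letters, called
  \emph{codes}, to all observations with at most $2\eta$ pairs. This
  covers the observations at the probes of a sparse configuration.

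  The locations of our \ecta are the integers modulo $m$, with $0$
  initial and accepting. The letter $\diamond$ increments the location,
  under the guard $\neg(\hc{\diamond}>0)$. The other letters leave it
  unchanged. Data letters are unconstrained, and code letters have the
  guard $\hc{\#}=0$. The guard of $\#$ says that $\neg(\hc{\#}=0)$,
  that $\hc{\diamond}$ or $\pc{\diamond}$ lies in $(0,1)$, and that the
  code letters whose prophecy clock is $0$ form the code of the
  observation.

  In any run, all the $\diamond$'s are simultaneous, and the $\#$'s
  have distinct dates. The code letters between a $\#$ and the next one
  (or the end of the word) are exactly those whose prophecy clock is
  $0$ at the former. So the untimed word determines the observation at
  each $\#$.

  For a sparse $z$, take the reference word for $(0,z)$ in which each
  probe is $\#$ followed by the code of its observation. Its anchors
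  are the first and last letters of a block $\diamond^{2m}$. For
  $0\leq q<m$, cut this word after the $(q+1)$th $\diamond$. If the
  first part for $(q,z)$ followed by the second part for
  $(\tilde q,\tilde z)$ is accepted, counting the $\diamond$'s gives
  $q=\tilde q$. The guards enforce $(a)$, $(b)$ and the first
  alternative of $(c)$ in Lemma~\ref{lem:probe}, so $z=\tilde z$. We
  thus have a fooling set with $m$ pairs for each sparse class.
\end{proof}

When $c$ is very large, the next bound is better.

\begin{proposition}\label{prop:fixed}
  For all $m,n,c\geq1$: $U(m,n,c)\geq m\lfloor c/n\rfloor^{2n-1}$.
\end{proposition}
\begin{proof}
  Assume $g=\lfloor c/n\rfloor\geq1$, and let $T=g^{2n-1}$. There is a
  sequence over $\{1,\ldots,g\}$ of period $T$ in which each word of
  length $2n-1$ starts exactly once per period \cite{dB46}. Let
  $\theta$ be a timed word of length $N=mT+2n-1$ that cycles through
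  the $n$ letters, and whose delays follow this sequence. All its
  defined clocks have values in $\{1,\ldots,c\}$.

  The \emph{view} of a cut $0\leq k\leq N$ is the tuple
  $(\ell_a,\nu_a)_{a\in\Sigma}$ up to translation. For
  $n\leq k\leq N-n$, the view determines the $2n-1$ surrounding delays,
  and hence $k$ modulo $T$. Each other cut is identified by the number
  of its infinite entries of each sign. Assign the locations
  $1,\ldots,m$ to the cuts $n,\ldots,N-n$ by consecutive groups of $T$.
  Assign $1$ to the earlier cuts, and $m$ to the later ones. Then no
  two cuts have the same location and the same view.

  Let $1$ be initial and $m$ accepting. For each position $k$ of
  $\theta$, create an edge $e_k$ from the location of the cut $k-1$ to
  that of the cut $k$, with the letter and the complete guard of that
  position. This edge determines the views on both of its sides, so
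  only $e_{k+1}$ can follow $e_k$ in a run. A non-empty run starts with
  all history clocks undefined, hence with $e_1$. It ends with all
  prophecy clocks undefined, hence with $e_N$. So the untimed language
  is finite and contains a word of length $N$, and an NFA for it needs
  more than $N$ states.
\end{proof}

Together with Theorems~\ref{th:correct} and~\ref{th:size},
Propositions~\ref{prop:many}, \ref{prop:any} and~\ref{prop:fixed} yield
the three items below.

\begin{corollary}
  \begin{enumerate}
  \item If $c=O(n)$ and $m\geq m_0(n,c)$, then
    $U(m,n,c)=\Theta(mB(n,c))$.
  \item For each fixed $c$, uniformly in $m\geq1$:
    \[
      \lim_{n\to\infty}\left(\frac{U(m,n,c)}{m\,(2n)!}\right)^{1/n}
      =\frac{c^2-c+1/2}{(\ln2)^2}.
    \]
  \item For each fixed $n$, $U(m,n,c)=\Theta(mc^{2n-1})$, with
    constants that depend only on $n$.
  \end{enumerate}
\end{corollary}

\section{Future work: the remaining factors}
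For feasible paths, the optimal size is now known up to a constant for
all values of the parameters. For untimed languages, we have not proved
that $U(m,n,c)=\Theta(mB(n,c))$ in general, and two gaps remain. When
$m$ is large and $c/n$ is unbounded, our bounds differ by a factor
$O(\min(1+c/n,\,n^5))$. When $m$ is very small, they can differ by the
quasi-polynomial factor of Proposition~\ref{prop:any}. In both cases,
the loss comes from the way the control letters transmit information,
and we do not know whether it can be avoided.

It would also be interesting to adapt summaries to infinite words and
to diagonal constraints \cite{AGGJS23,AGGS24b}. Finally, guessing dates
late and forgetting them early might lead to a coarser subsumption test
for zone-based algorithms.

\end{document}
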